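# Locally soluble curves of maximal index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The index of a curve of genus $g\ge2$ divides $2g-2$. We show that over every number field this bound is attained in infinitely many genera by curves that have points over all completions. Over a global function field of odd characteristic $p$, such curves attain it in every genus $g\ge3$ with $p\nmid g-1$. Over number fields the problem is not settled for all genera.

## 0. Introduction

Throughout, $K$ is a global field and $K_v$ is its completion at a place $v$. Curves over $K$ are smooth, projective and geometrically connected. The *index* of a curve $X$ is the positive generator of the group of degrees of its divisors. The *period* is defined in the same way from the $K$-points of the Picard scheme. We call $X$ *locally soluble* if $X(K_v)\neq\emptyset$ for all $v$.

For a locally soluble curve, the period and the index are the same integer $\delta$. It is the order of the class of $\mathrm{Pic}^1_X$ in the Tate–Shafarevich group $\text{Ш}(J)$ of the Jacobian. When this group is finite, Milne [8] showed that $\delta^2$ is the ratio of its order to the order of the locally trivial part of the Brauer group of a proper regular model.

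The canonical class gives $\delta\mid 2g-2$. This raises the following question.

> Over a given global field, for which $g$ is there a locally soluble curve of genus $g$ and index $2g-2$?

Clark [4] and Sharif [10] construct curves of prescribed index without requiring local solubility. Bhargava, Gross and Wang [1] produce locally soluble hyperelliptic curves over $\mathbb Q$ of index 2, which is maximal only in genus 2. Flynn and Shnidman [5] obtain elements of any prime order in Tate–Shafarevich groups from covers of superelliptic curves. We know of no published examples over a fixed number field that attain the bound in unbounded genus.

For elliptic curves, two existence results are available.

**Theorem** (Smith [11, Theorem 1.5], special case). *Let $E/\mathbb Q$ be an elliptic curve with $E(\mathbb Q)[2]=0$, and let $k\ge1$. A positive proportion of the quadratic twists of $E$ have $2^\infty$-Selmer group isomorphic to $(\mathbb Z/2^k)^2$.*

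**Theorem** (Biswas–Creutz [2]). *Let $K$ be a global function field of odd characteristic $p$. Every finite abelian group of order prime to $p$ embeds in $\text{Ш}(E)$ for some elliptic curve $E/K$.*

Our main result passes from genus one to higher genus. It multiplies the index and preserves local solubility.

**Main Theorem.** *Let $Y/K$ be a locally soluble curve of genus one and index $\delta$. Let $m\ge2$ be invertible in $K$, and assume that $m=2$ or $\gcd(m,\delta)=1$. Let $e$ be a positive multiple of $\delta$ with $me\ge3$. Then there are locally soluble curves $X/K$, each with a morphism of degree $m$ to $Y$, such that*
$$2g(X)-2=(m-1)me,\qquad \operatorname{period}(X)=\operatorname{index}(X)=m\delta .$$
*These curves fall into infinitely many geometric isomorphism classes.*

No finiteness of Tate–Shafarevich groups is assumed. The theorem has the following consequences.

**Corollary 1.** *Let $K$ be a number field, let $g\ge3$, and let $n\ge2$ be a power of 2 dividing $2g-2$. There are infinitely many locally soluble curves over $K$ of genus $g$ and index $n$. In particular, the index $2g-2$ occurs for $g=2^k+1$ and every $k\ge1$.*

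**Corollary 2.** *Let $K$ be a global function field of odd characteristic $p$, and let $g\ge3$. Every even divisor of $2g-2$ that is prime to $p$ is the index of infinitely many locally soluble curves of genus $g$ over $K$. In particular, the index $2g-2$ occurs whenever $p\nmid g-1$.*

**Corollary 3.** *Let $K$ be a number field and let $n=2^km$, with $m\ge3$ odd. There are infinitely many locally soluble curves over $K$ of index $n$ with $2g-2=(m-1)n$.*

For double covers of curves of genus one, the question has an exact answer.

**Corollary 4.** *Let $\operatorname{char}K\ne2$ and $g\ge3$. The following are equivalent.*

1. *Some locally soluble curve over $K$ of genus $g$ and index $2g-2$ has a $K$-morphism of degree 2 to a curve of genus one.*
2. *Some elliptic curve over $K$ has an element of order $g-1$ in its Tate–Shafarevich group.*

The proof of the Main Theorem applies the Mordell–Weil sieve, which goes back to Scharaschkin [9], to divisors rather than points. At finitely many places we make the cover $X\to Y$ degenerate to a curve whose normalization is étale over the reduction of $Y$. This confines the images of divisors on $X$ to a prescribed subgroup of $\mathrm{Pic}(Y)$.

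## 1. Preliminaries

We keep the notation of the Main Theorem. Write $E$ for the Jacobian of $Y$, and define $g$ by $2g-2=(m-1)me$. Then $g\ge3$. For a finite place $v$, let $\mathcal O_v$ be the valuation ring, $\pi_v$ a uniformizer, $k_v$ the residue field and $q_v=\#k_v$.

The first lemma is classical. See Cassels [3] for genus one, and compare [7, §2].

**Lemma 1.1.** *The period of a locally soluble curve $C$ equals its index.*

*Proof.* There is an exact sequence
$$0\to\mathrm{Pic}(C)\to\mathrm{Pic}_{C/K}(K)\to\mathrm{Br}(K)\to\mathrm{Br}(C).$$
Since $C(K_v)\ne\emptyset$, an element of the kernel of the last map vanishes in $\mathrm{Br}(K_v)$ for every $v$. It is therefore zero, and $\mathrm{Pic}(C)=\mathrm{Pic}_{C/K}(K)$. ∎

In particular, $\delta$ is the order of $[Y]$ in $\text{Ш}(E)$.

Since $\delta\mid e$, we may fix a line bundle $L$ of degree $e$ on $Y$. Put $V=H^0(Y,L^m)$. This space has dimension $me$, and $L^m$ is very ample. For $f\in V$, let
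$$\rho\colon X_f\to Y$$
be the cover defined by $z^m=f$ in the total space of $L$.

Call $f$ *reduced* if it is nonzero and all its geometric zeros are simple. In that case $X_f$ is a smooth geometrically connected curve, and it has genus $g$ by the Hurwitz formula.

Call $f$ *primitive* if there is no prime $\ell\mid m$ for which $f$ becomes the $\ell$-th power of a section of $L^{m/\ell}$ over an algebraic closure. By Kummer theory, $f$ is primitive if and only if $X_f$ is geometrically integral. Reduced sections are primitive. We use the same terms after extension of scalars and after reduction at good places.

**Lemma 1.2.** *The nonzero sections that are not primitive form a closed subset $Z\subset\mathbb P(V)$ of codimension at least 2.*

*Proof.* The set $Z$ is the union, over the primes $\ell\mid m$, of the images of the power maps
$$\mathbb P(H^0(Y,L^{m/\ell}))\to\mathbb P(V).$$
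Each image has codimension at least $me-me/\ell$. If $\ell\ge3$, this is at least 2 because $me\ge3$. If $\ell=2$, then $me$ is even, so $me\ge4$ and the same bound holds. ∎

Choose a nonempty finite set $S$ of places, containing the archimedean ones, with the following properties.

- The integer $m$ is invertible in the ring $\mathcal O_S$ of $S$-integers.
- The curve $Y$ extends to a smooth projective curve $\mathcal Y/\mathcal O_S$, and $L$ extends to $\mathcal Y$.
- For every $v\notin S$,
$$q_v+1-2g\sqrt{q_v}>m^2e.\tag{1}$$

The module $\mathcal V=H^0(\mathcal Y,L^m)$ is locally free and its formation commutes with base change. The same holds for the other positive powers of $L$. Hence $Z$ extends to a closed subset $\mathcal Z\subset\mathbb P(\mathcal V)$ whose geometric points are the non-primitive sections.

For $v\notin S$, write $\mathcal V_v=\mathcal V\otimes\mathcal O_v$ and $Y_v=\mathcal Y\otimes k_v$. Let
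$$\mathrm{sp}_v\colon\mathrm{Pic}(Y_{K_v})\to\mathrm{Pic}(Y_v)$$
be the specialization map. It preserves degrees.

For any place $v$, let $U_v\subset V\otimes K_v$ be the set of sections $f$ such that, at some $P\in Y(K_v)$, the value $f(P)$ is the $m$-th power of a nonzero element of the fibre of $L$. If $f\in U_v$, then $X_f(K_v)\ne\emptyset$.

**Lemma 1.3.** *The set $U_v$ is nonempty, open, and stable under multiplication by $K_v^{*m}$. If $v\notin S$, it contains every $f\in\mathcal V_v$ whose reduction $\bar f$ is primitive.*

*Proof.* The first assertion holds because $Y(K_v)\ne\emptyset$, the bundle $L^m$ has no base points, and $K_v^{*m}$ is open.

Now suppose that $\bar f$ is primitive. The normalization of $X_{\bar f}$ is geometrically connected. It is a tame cover of $Y_v$ of degree $m$ with at most $me$ branch points, so its genus is at most $g$. At most $m^2e$ of its geometric points lie above zeros of $\bar f$. By Weil's bound and (1), it has a $k_v$-point above a point where $\bar f\neq0$. Hensel's lemma gives $f\in U_v$. ∎

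The next proposition lets us impose finitely many local conditions without losing solubility elsewhere.

**Proposition 1.4.** *Let $T$ be a finite set of places, and let $\Omega_v\subset U_v$ be a nonempty open set for each $v\in T$. There is a reduced $f\in V$ such that $f\in\Omega_v$ for $v\in T$ and $f\in U_v$ for all $v$.*

*Proof.* By Bertini's theorem there is a reduced $f_1\in V$. Enlarge $T$, taking $\Omega_v=U_v$ at the new places, so that $T\supset S$ and $f_1$ is integral with primitive reduction outside $T$. Then $f_1\in U_v$ for $v\notin T$.

By Lemma 1.2, the cone over $Z$ with vertex $[f_1]$ is a proper closed subset of $\mathbb P(V)$. By weak approximation, choose a nonzero $f_0\in V$ outside this cone with $f_0\in\Omega_v$ for all $v\in T$.

The line through $[f_0]$ and $[f_1]$ misses $Z$. Its closure in $\mathbb P(\mathcal V)$ therefore meets $\mathcal Z$ above only finitely many places. So there is a finite set $T'\supset T$ such that, for $v\notin T'$, both sections lie in $\mathcal V_v$ and every nontrivial linear combination of $\bar f_0$ and $\bar f_1$ is primitive.

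Consider
$$f=f_0+t^mf_1,\qquad t\in K^*.$$
Since $f_1$ is reduced, $f$ is reduced for all but finitely many $t$. By weak approximation, choose such a $t$ small enough at each $v\in T$ that $f\in\Omega_v$, and large enough at each $v\in T'\setminus T$ that
$$t^{-m}f=f_1+t^{-m}f_0\in U_v.$$
At a place $v\notin T'$, one of $f$ and $t^{-m}f$ is integral with primitive reduction. Lemma 1.3 now gives $f\in U_v$ for every $v$. ∎

## 2. Proof of the Main Theorem

Let $v\notin S$. Call a homomorphism $\chi\colon\mathrm{Pic}(Y_v)\to\mathbb Z/m$ *admissible* if $q_v\equiv1\pmod m$ and the restriction of $\chi$ to $\mathrm{Pic}^0(Y_v)$ is surjective.

We first show that admissible characters detect all the divisor classes that we wish to exclude.

**Lemma 2.1.** *Let $D\in\mathrm{Pic}(Y)$ have degree not divisible by $m\delta$. For infinitely many $v\notin S$, there is an admissible $\chi$ with $\chi(\mathrm{sp}_vD)\neq0$.*

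*Proof.* The curve $Y_v$ has a rational point, so
$$\mathrm{Pic}(Y_v)\simeq E(k_v)\oplus\mathbb Z.\tag{2}$$

Suppose first that $\gcd(m,\delta)=1$. Since $\delta\mid\deg D$, we have $m\nmid\deg D$. Let $v\notin S$ split completely in $K(E[m])$. The Weil pairing gives $q_v\equiv1\pmod m$, and $E(k_v)$ has a quotient isomorphic to $\mathbb Z/m$. By (2) there is an admissible character $\chi_0$. The character $\chi_0+\deg$ is also admissible, and at least one of the two is nonzero on $\mathrm{sp}_vD$.

In the remaining case, $m=2$, the index $\delta$ is even, and $\deg D$ is an odd multiple of $\delta$. The scheme
$$H=\{M\in\mathrm{Pic}_{Y/K}:2M=D\}$$
is a torsor under $E[2]$. Its points have degree $\tfrac12\deg D$, which is not divisible by $\delta$. By Lemma 1.1, $H(K)=\emptyset$.

The Galois group thus permutes the four geometric points of $H$ without a common fixed point. Some element fixes none of them. If the action is transitive, this is Jordan's lemma. Otherwise there are two orbits of size two. The image of the Galois group is then a subgroup of $(\mathbb Z/2)^2$ surjecting onto both factors, so it contains $(1,1)$.

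By Chebotarev's theorem, there are infinitely many $v\notin S$ whose Frobenius has no fixed point on $H$. The scheme $H$ extends to a finite étale scheme over $\mathcal O_v$, whose special fibre parametrizes the halves of $\mathrm{sp}_vD$. For these $v$ we therefore have
$$\mathrm{sp}_vD\notin2\,\mathrm{Pic}(Y_v).$$
Choose $\chi\colon\mathrm{Pic}(Y_v)\to\mathbb Z/2$ that is nonzero on $\mathrm{sp}_vD$. Since $\deg D$ is even, $\chi$ does not factor through the degree. As $q_v$ is odd, $\chi$ is admissible. ∎

We now construct the local conditions on $f$.

**Proposition 2.2.** *Let $v\notin S$ and let $\chi$ be admissible. There is a nonempty open set $\Omega\subset U_v\cap\mathcal V_v$ such that every reduced $f\in\Omega$ has the following properties.*

(a) *For every divisor $A$ on the $K_v$-curve $X_f$, we have $\chi(\mathrm{sp}_v\,\rho_*A)=0$.*

(b) *The curve $X_f$ does not have potentially good reduction.*

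*Proof.* By unramified class field theory, $\chi$ is the Artin character of a cyclic étale cover $\widetilde Y\to Y_v$ of degree $m$. This cover is geometrically connected because $\chi$ is surjective on $\mathrm{Pic}^0(Y_v)$.

Since $k_v$ contains the $m$-th roots of unity, Kummer theory provides a line bundle $\eta$ on $Y_v$ and an isomorphism $\iota\colon\eta^m\to\mathcal O_{Y_v}$ such that
$$\widetilde Y=\{w\in\eta:\iota(w^m)=1\}.$$
If $b$ is a local generator of $\eta$, then $u=\iota(b^m)$ is a unit, and the cover is locally given by $uw^m=1$. We obtain the following criterion.

> $(*)$ Let $k'/k_v$ be finite and let $y\in Y_v(k')$. If $u(y)\in k'^{*m}$, then $\chi$ vanishes on the divisor $y_*[\operatorname{Spec}k']$.

Indeed, $y$ then lifts to $\widetilde Y(k')$, so this divisor is a norm from $\widetilde Y$.

*Construction of $\Omega$.* The bundle $L\otimes\eta$ has degree $e>0$. Choose a nonzero section $s$ of it, and put
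$$\bar f=\iota(s^m)\in H^0(Y_v,L^m).$$
In local trivializations $\bar f=u\sigma^m$, where $\sigma$ represents $s$. Thus $X_{\bar f}$ is birational to $\widetilde Y$, and $\bar f$ is primitive.

The section $s$ vanishes at no more than $e$ closed points. At each such point $x$, fix local trivializations, and fix lifts $\tilde u,\tilde\sigma$ of $u,\sigma$ to the local ring of $\mathcal Y\otimes\mathcal O_v$ at $x$. Any lift $f\in\mathcal V_v$ of $\bar f$ can be written in that ring as
$$f=\tilde u\tilde\sigma^m+\pi_vh_x.\tag{3}$$

Replacing $f$ by $f+\pi_vf'$ adds $\bar f'(x)$ to $h_x(x)$. As $L^m$ has no base points, the sections $\bar f'$ for which this sum vanishes form either the empty set or a proper affine subspace of $H^0(Y_v,L^m)$. By (1) we have $q_v>e$, so these subsets do not cover the whole space. There is therefore a lift $f^*$ of $\bar f$ with $h_x(x)\ne0$ at every zero $x$ of $s$. Set
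$$\Omega=f^*+\pi_v^2\,\mathcal V_v.$$
Every $f\in\Omega$ satisfies (3) with each $h_x$ a unit, and $\Omega\subset U_v$ by Lemma 1.3.

*Proof of* (a). We may assume that $A$ is a closed point. Let $K'$ be its residue field. Write $\mathcal O'$ for the valuation ring of $K'$, $k'$ for its residue field, and $\varepsilon$ for the ramification index of $K'/K_v$.

The image of $A$ is a point $P\in\mathcal Y(\mathcal O')$, with reduction $y\in Y_v(k')$. Specialization commutes with proper push-forward [6, §20.3], so
$$\mathrm{sp}_v\,\rho_*A=\varepsilon\cdot y_*[\operatorname{Spec}k'].$$
If $m\mid\varepsilon$, then $\chi$ kills this class. Assume now that $m\nmid\varepsilon$. By $(*)$ it suffices to show that $u(y)$ is an $m$-th power.

Since $P$ lifts to $X_f(K')$, the element $f(P)\in\mathcal O'$ is an $m$-th power. If $s(y)\ne0$, reduction shows that $u(y)\sigma(y)^m$ is a nonzero $m$-th power, as required.

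If $s(y)=0$, evaluate (3) at $P$ and use the normalized valuation of $K'$. The first term has valuation in $m\mathbb Z\cup\{\infty\}$, while the second has valuation $\varepsilon\notin m\mathbb Z$. These valuations differ, so the valuation of $f(P)$ is the smaller of the two. It is divisible by $m$, and hence it is the valuation of the first term. Therefore $f(P)/\tilde\sigma(P)^m$ is a unit and an $m$-th power, and its reduction is $u(y)$. This proves (a).

*Proof of* (b). The equation $z^m=f$ defines a model of $X_f$ over $\mathcal O_v$ whose special fibre is geometrically integral of geometric genus one. This model stays normal after finite base change, since its generic fibre is smooth and its special fibre is geometrically reduced.

Suppose that $X_f$ acquired a smooth model over a finite extension. Since $g\ge2$, that model would be the minimal regular model. Every component of positive geometric genus in the special fibre of a normal model would then be birational to the smooth special fibre. That fibre has genus $g\ne1$, a contradiction. ∎

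*Proof of the Main Theorem.* By the Mordell–Weil theorem, $\mathrm{Pic}(Y)/m\,\mathrm{Pic}(Y)$ is finite. The degree modulo $m\delta$ is constant on each coset. Let $D_1,\dots,D_r$ represent the cosets on which it is nonzero. We have $r\ge1$, because $Y$ has a divisor of degree $\delta$.

By Lemma 2.1, choose distinct places $v_1,\dots,v_r\notin S$ and admissible characters $\chi_i$ such that
$$\chi_i(\mathrm{sp}_{v_i}D_i)\ne0.\tag{4}$$
Let $\Omega_{v_i}$ be the open set that Proposition 2.2 attaches to $\chi_i$. Proposition 1.4 gives a reduced $f\in V$ that lies in every $\Omega_{v_i}$ and in every $U_v$. The curve $X=X_f$ has genus $g$ and is locally soluble.

Let $A$ be a divisor on $X$, and suppose that $m\delta\nmid\deg A$. Then $\rho_*A\in D_i+m\,\mathrm{Pic}(Y)$ for some $i$. By (4),
$$\chi_i(\mathrm{sp}_{v_i}\rho_*A)\neq0,$$
which contradicts Proposition 2.2(a). Thus $m\delta$ divides the index of $X$.

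Conversely, a divisor of degree $\delta$ on $Y$ pulls back to a divisor of degree $m\delta$ on $X$. The index is therefore exactly $m\delta$, and so is the period by Lemma 1.1.

Finally, $v_1$ may be chosen outside any given finite set of places. By Proposition 2.2(b), $X$ is not geometrically isomorphic to any curve over $K$ with good reduction at $v_1$. Repeating the construction gives infinitely many geometric isomorphism classes. ∎

To deduce the corollaries over number fields, we need one further lemma.

**Lemma 2.3.** *Over any number field $K$, every power of 2 is the index of a locally soluble curve of genus one.*

*Proof.* Let $k\ge0$, and let $2^a$ be the largest power of 2 dividing $[K:\mathbb Q]$. A finite $2^\infty$-Selmer group is isomorphic to the 2-primary part of $\text{Ш}$. Smith's theorem therefore gives an elliptic curve over $\mathbb Q$ with an element of order $2^{k+a}$ in its Tate–Shafarevich group.

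The restriction of this element to $K$ is locally trivial. Applying corestriction shows that its order is divisible by $2^k$. A suitable multiple has order exactly $2^k$, and the corresponding torsor has index $2^k$ by Lemma 1.1. ∎

*Proof of Corollaries 1 and 2.* Let $n$ be the required index. There is a locally soluble curve $Y$ of genus one and index $n/2$. This follows from Lemma 2.3 over a number field, and from the theorem of Biswas and Creutz together with Lemma 1.1 over a function field. Since $n/2$ divides $g-1$, the Main Theorem applies with $m=2$ and $e=g-1$. ∎

*Proof of Corollary 3.* Take $Y$ of index $2^k$ by Lemma 2.3, and apply the Main Theorem with $e=2^k$. ∎

*Proof of Corollary 4.* If (2) holds, apply the Main Theorem with $m=2$ and $e=\delta=g-1$.

Conversely, let $\rho\colon X\to Y$ be as in (1). Then $Y$ is locally soluble. Write $\delta$ for its index. We have $\rho_*\mathcal O_X=\mathcal O_Y\oplus L^{-1}$ for a line bundle $L$ of degree $g-1$, so $\delta\mid g-1$. Pulling back divisors shows that $2g-2$ divides $2\delta$. Hence $\delta=g-1$, and by Lemma 1.1 this is the order of $[Y]$ in the Tate–Shafarevich group of its Jacobian. ∎

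## 3. Concluding Remarks

These results do not answer the question of the Introduction in full. Over a number field, we attain the 2-primary part of the bound in every genus $g\ge3$, but we prove that the whole bound is attained only when $g-1$ is a power of 2. Over function fields, Corollary 2 leaves out characteristic 2 and the genera with $p\mid g-1$.

Corollary 4 identifies what is missing for double covers of curves of genus one. Over $\mathbb Q$, a locally soluble cover of this kind with genus $\ell+1$ and index $2\ell$, for a prime $\ell$, exists exactly when some elliptic curve over $\mathbb Q$ has an element of order $\ell$ in its Tate–Shafarevich group. Whether this happens for infinitely many primes $\ell$ is an open problem [2].
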